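\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\tH}{\tilde{\mathbf{H}}}
\newcommand{\dH}{\mathbf{\Delta H}}

\title{A Rounding Proof of the Tightness of Semidefinite Relaxation\\
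for Asynchronous Multi-Sensor Registration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The azimuth biases of an asynchronous multi-sensor system can be estimated from a least squares (LS) problem with unit-modulus constraints. Pu, Liu, Yan, Liu, and Luo showed that the semidefinite program (SDP) relaxing this problem has a unique solution, of rank one, when the error in the data is small. Their proof, like the other proofs of such results that we know, goes through a dual certificate. In this paper, we give a half-page proof that uses no duality, multipliers, or derivatives. If the Schur complement of a feasible matrix has trace $z$, then it adds at least a fixed multiple of $z$ to the objective, while the triangle inequality shows that it can save only a small multiple of $z$. Hence $z=0$ at every solution. The proof needs no additional assumption and gives an explicit bound on the admissible error.
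\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}
Measurements from several sensors can be fused only after the range and azimuth biases of each sensor have been removed. For sensors that report at different times, Pu et al.~\cite{pu} proposed to estimate these biases from a reference target of nearly constant velocity. Their block coordinate descent algorithm alternates between a linear LS problem for the range biases and a non-convex problem for the azimuth biases, and it replaces the latter by an SDP. This replacement is justified by their main theorem \cite[Theorem 2]{pu}: for every small enough error $\dH$ in the data matrix, the SDP has exactly one solution, and this solution has rank one.

The difficulty is that the solution moves with the noise and has no closed form. One who wishes to certify it must therefore construct dual variables at an unknown point. Our aim is to prove the theorem without certifying any point.

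\subsection{Related Works}
For the registration problem itself, the proof in \cite{pu} writes the optimality conditions as a nonlinear system in the phases and the dual variables. It computes the Jacobian of this system at the noiseless solution and applies the implicit function theorem. Uniqueness is then obtained from the nondegeneracy theory of \cite{aho}.

For related problems, a shorter route is known. Bandeira, Boumal, and Singer \cite{bbs} start from a global minimizer of the angular synchronization problem, read off dual variables from its first-order condition, and control the eigenvalues of the resulting certificate. Similar certificates are used for pose and rotation estimation in \cite{rosen,eriksson}. Cifuentes, Agarwal, Parrilo, and Thomas \cite{capt} give a general version for real quadratic programs, based on the convergence of minimizers, multipliers, and eigenvalues as the noise vanishes. This route applies to the present problem and is the simplest earlier one that we know. We compare it with ours at the end of Section~\ref{sec:main}. For discrete phases, tightness conditions that compare a smallest eigenvalue with the noise appear in \cite{so,lu}. In that setting the point to be certified is the true signal.

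Our argument is closer in spirit to exact penalization. Shao, Li, Ma, and So \cite{shao} replace unit-modulus constraints by their convex hull and add a large multiple of $-\|\bx\|^2$ to the objective. Such a penalty is exact when it exceeds the cost of rounding to a feasible point; see also \cite{expp}, and \cite{rag} for binary variables. We borrow this mechanism. Our observation is that the SDP already contains such a penalty, and that a small LS residual makes rounding cheap enough for the penalty to be exact.

\subsection{Our Contributions}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \textit{A Proof by Rounding:} We derive \cite[Theorem 2]{pu}, including uniqueness, from two scalar inequalities, \eqref{eq:first} and \eqref{eq:second}. The whole proof is in Section~\ref{sec:main} and relies on none of the cited results.
\item \textit{An Explicit Error Level:} The neighborhood in \cite{pu} comes from the implicit function theorem and has no stated size. Theorem~\ref{thm:main} gives a radius. The same two inequalities also give the best constant in our tightness condition (Theorem~\ref{thm:sharp}).
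\end{enumerate}

Our notation follows \cite{pu}. The conjugate transpose is written $(\cdot)^\dagger$, and $j$ is the imaginary unit. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The diagonal of a matrix $\bX$ is $\diag(\bX)$, and $\Diag(\bx)$ is the diagonal matrix with diagonal $\bx$. A vector is \emph{unit-modulus} if each of its entries has modulus one.

\section{The Azimuth Bias Estimation Problem}\label{sec:problem}
We recall the setting of \cite{pu}, identifying the plane with $\mathbb{C}$. There are $M$ sensors at known positions $p_1,\ldots,p_M$. At time $\tau_k$, where $\tau_1<\cdots<\tau_K$, sensor $s_k$ reports the position of the target relative to itself. Let $g_k\in\mathbb{C}$ be this report after correction by the current range bias estimate and by the known noise compensation factor. If the phase of a unit complex number $x_m$ is the azimuth bias of sensor $m$, then the report places the target at $g_kx_{s_k}+p_{s_k}$. Define $\bH\in\mathbb{C}^{(K-1)\times M}$, $\bc$, and $\bt$ by
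\[
[\bH\bx]_k=g_{k+1}x_{s_{k+1}}-g_kx_{s_k},\qquad
c_k=p_{s_{k+1}}-p_{s_k},\qquad t_k=\tau_{k+1}-\tau_k .
\]
The mismatch with a constant velocity $v$ is $\|\bH\bx+\bc-v\bt\|$. Minimizing over $v$ applies the orthogonal projection $\bP=\bI-\bt\bt^\dagger/\|\bt\|^2$. With $\bA=\bP\bH$ and $\bb=\bP\bc$, the estimation problem becomes
\begin{equation}\label{eq:ls}
\varepsilon\triangleq\min\left\{\|\bA\bu+\bb\| \;:\; \bu\in\mathbb{C}^M \text{ is unit-modulus}\right\}.
\end{equation}
Its relaxation in \cite{pu} is the following SDP over Hermitian matrices of order $M+1$:
\begin{equation}\label{eq:sdp}
\min_{\bX}\ \Tr(\bC\bX)\quad\text{s.t.}\quad \diag(\bX)=\mathbf{1},\ \ \bX\succeq\bzero,
\qquad\text{where }
\bC=\begin{bmatrix}\bA^\dagger\bA&\bA^\dagger\bb\\ \bb^\dagger\bA&0\end{bmatrix}.
\end{equation}

Write $\bH=\tH+\dH$, where $\tH$ is the matrix obtained with the true range biases and with neither measurement nor motion noise. Let $\bar\bx$ be the unit-modulus vector whose phases are the true azimuth biases. The standing hypotheses are
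\begin{equation}\label{eq:standing}
\bP\tH\bar\bx+\bP\bc=\bzero,\qquad \bP\tH\ \text{has full column rank}.
\end{equation}
Both are introduced in the proof of \cite[Corollary 2]{pu} and used in the proof of \cite[Theorem 2]{pu}. The first says that the true biases fit the noiseless data. We return to the second in Section~\ref{sec:hyp}.

\section{Tightness of the Relaxation: A Rounding Proof}\label{sec:main}
In this section, we first give a sufficient condition for tightness that is valid for arbitrary $\bA$ and $\bb$, and then check it for small $\dH$. Let $\mu$ be the smallest eigenvalue of $\bA^\dagger\bA$, and let $a$ be the largest norm of a column of $\bA$.

\begin{lem}\label{lem:round}
If $2a\varepsilon<\mu$, then SDP \eqref{eq:sdp} has a unique solution, and this solution has rank one.
\end{lem}

\begin{proof}
The feasible set is nonempty and compact, so a solution exists. Write any solution as
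\[
\bX=\begin{bmatrix}\bx\bx^\dagger+\bZ&\bx\\ \bx^\dagger&1\end{bmatrix},
\qquad\text{and put}\quad r=\|\bA\bx+\bb\|.
\]
The Schur complement $\bZ$ is positive semidefinite, with diagonal entries $1-|x_m|^2\ge0$. Expanding the objective gives
\begin{equation}\label{eq:obj}
\Tr(\bC\bX)+\|\bb\|^2=\|\bA\bx+\bb\|^2+\Tr(\bA^\dagger\bA\bZ).
\end{equation}
A minimizer of \eqref{eq:ls}, with zero Schur complement, gives a feasible matrix at which \eqref{eq:obj} equals $\varepsilon^2$. Since $\bX$ is optimal and $\bA^\dagger\bA\succeq\mu\bI$,
\begin{equation}\label{eq:first}
r^2+\mu\Tr(\bZ)\le\varepsilon^2 .
\end{equation}
Now round each $x_m$ to a nearest point $u_m$ of the unit circle. This moves it by $1-|x_m|\le 1-|x_m|^2$, so the triangle inequality gives
\begin{equation}\label{eq:second}
\varepsilon\le\|\bA\bu+\bb\|\le r+a\sum_{m=1}^M(1-|x_m|)\le r+a\Tr(\bZ).
\end{equation}
As $r\le\varepsilon$ by \eqref{eq:first}, the two inequalities combine into
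\[
\mu\Tr(\bZ)\le(\varepsilon+r)(\varepsilon-r)\le 2a\varepsilon\Tr(\bZ).
\]
Since $2a\varepsilon<\mu$, this forces $\Tr(\bZ)=0$. Hence $\bZ=\bzero$, and $\bX$ has rank one.

Finally, take two solutions, with vectors $\bx$ and $\bx'$. Their midpoint is also a solution, so its Schur complement $\frac14(\bx-\bx')(\bx-\bx')^\dagger$ is zero. Thus the two solutions coincide.
\end{proof}

As $\dH\to\bzero$, it follows from \eqref{eq:standing} that $\varepsilon\to0$, while $a$ stays bounded and $\mu$ has a positive limit. So Lemma~\ref{lem:round} applies for all small $\dH$, and the proof of \cite[Theorem 2]{pu} is complete. Keeping track of the constants gives the following explicit form.

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}. Let $\tilde\sigma>0$ be the smallest singular value of $\bP\tH$, and let $\tilde a$ be the largest norm of its columns. If
\begin{equation}\label{eq:radius}
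\|\dH\|\le\frac{\tilde\sigma^2}{5\tilde a\sqrt M},
\end{equation}
then SDP \eqref{eq:sdp} has a unique solution, and this solution has rank one.
\end{thm}

\begin{proof}
Since $\tilde\sigma\le\tilde a$, we have $\|\bA-\bP\tH\|\le\|\dH\|\le\tilde\sigma/5\le\tilde a/5$. Hence $a\le6\tilde a/5$ and $\sqrt\mu\ge4\tilde\sigma/5$. By \eqref{eq:standing},
\begin{equation}\label{eq:res}
\varepsilon\le\|\bA\bar\bx+\bb\|=\|\bP\,\dH\,\bar\bx\|\le\sqrt M\,\|\dH\|.
\end{equation}
Therefore $2a\varepsilon\le\frac{12}{25}\tilde\sigma^2<\frac{16}{25}\tilde\sigma^2\le\mu$, and Lemma~\ref{lem:round} applies.
\end{proof}

The exact recovery result \cite[Corollary 2]{pu} also follows, with an error bound.

\begin{coro}
Under the hypotheses of Theorem~\ref{thm:main}, let $\bx$ consist of the first $M$ entries of the last column of the solution. Then $\bx$ solves problem \eqref{eq:ls}, and
\[
\|\bx-\bar\bx\|\le\frac{5\sqrt M}{2\tilde\sigma}\,\|\dH\|.
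\]
In particular, $\bx=\bar\bx$ when $\dH=\bzero$.
\end{coro}

\begin{proof}
As $\bZ=\bzero$, the vector $\bx$ is unit-modulus, and it is optimal by \eqref{eq:first}. By \eqref{eq:res},
\[
\tfrac45\tilde\sigma\|\bx-\bar\bx\|\le\|\bA(\bx-\bar\bx)\|\le\varepsilon+\|\bA\bar\bx+\bb\|\le2\sqrt M\,\|\dH\|.\qedhere
\]
\end{proof}

Let us compare this proof with the certificate route of \cite{bbs,capt}, in the shortest form we know for problem \eqref{eq:ls}. That route has four steps:
\begin{enumerate}[label=(\roman*),nosep]
\item differentiate along the constraints at a minimizer $\bu$ to find real multipliers $\by$ with $\bA^\dagger(\bA\bu+\bb)+\Diag(\by)\bu=\bzero$;
\item bound $\by$ to show that $\bA^\dagger\bA+\Diag(\by)\succ\bzero$;
\item extend this matrix to a certificate of order $M+1$ that is positive semidefinite with a one-dimensional kernel;
\item use weak duality and complementary slackness to identify all solutions of the SDP.
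\end{enumerate}
The proof of Lemma~\ref{lem:round} has none of these steps. It needs one comparison of objective values, one triangle inequality, and the standard midpoint argument for uniqueness, which also appears in \cite{capt}.

\section{The Hypotheses: Best Constant and Rank Condition}\label{sec:hyp}
This section is not needed for the proof above. We first show that the factor $2$ in Lemma~\ref{lem:round} can be removed. The certificate route reaches the same threshold, since step (i) gives $|y_m|\le a\varepsilon$. The point is that rounding loses nothing in this respect.

\begin{thm}\label{thm:sharp}
For arbitrary $\bA$ and $\bb$, the conclusion of Lemma~\ref{lem:round} holds whenever $a\varepsilon<\mu$. For every $M$, there are $\bA$ and $\bb$ with $a\varepsilon=\mu>0$ for which it fails.
\end{thm}

The reason is that $1-|x_m|^2$ is almost twice the rounding distance $1-|x_m|$ near the unit circle. Appendix A contains the proof.

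Next, the rank condition in \eqref{eq:standing} cannot simply be omitted. If all sensors share one position, then $\bb=\bzero$ and \eqref{eq:obj} is unchanged by $\bx\mapsto-\bx$, so a rank-one solution is never unique. The condition does hold under the following natural assumptions.

\begin{prop}
Suppose that the noiseless target has a nonzero velocity, that every sensor reports at least twice, and that the sensors do not all share one position. Then $\bP\tH$ has full column rank.
\end{prop}

\begin{proof}
Let $\xi+\tau\bar v$ be the noiseless trajectory. The noiseless reports $\tilde g_k$ satisfy $\tilde g_k\bar x_{s_k}=\xi+\tau_k\bar v-p_{s_k}$. If $\bP\tH\bx=\bzero$, then $\tH\bx=v\bt$ for some $v\in\mathbb{C}$, so $\tilde g_kx_{s_k}-\tau_kv$ equals a constant $\alpha$. With $w_m=x_m/\bar x_m$, this reads
\[
w_m(\xi+\tau_k\bar v-p_m)=\alpha+\tau_kv\qquad\text{whenever } s_k=m.
\]
For each $m$ this holds at two different times, so $w_m\bar v=v$ and $w_m(\xi-p_m)=\alpha$. By the first equation, all $w_m$ have a common value $w$. By the second, $w(p_m-p_n)=0$ for all $m$ and $n$. Hence $w=0$ and $\bx=\bzero$.
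\end{proof}

\section{Concluding Remarks}
In this paper, we proved the tightness theorem of \cite{pu} by rounding a solution of the SDP. A nonzero Schur complement costs at least $\mu\Tr(\bZ)$ and saves at most $2a\varepsilon\Tr(\bZ)$, so it cannot occur when the residual is small. Since the residual of any unit-modulus vector bounds $\varepsilon$ from above, one good estimate of the biases is enough to verify the condition from the measured data.

Our bounds are for the worst case, and we do not claim that the radius \eqref{eq:radius} is the largest possible. For random noise the residual typically grows with the number of measurements. A natural question is whether rounding can also exploit the cancellation in such noise, as the certificate in \cite{bbs} does.

\section*{Appendix A: Proof of Theorem~\ref{thm:sharp}}
Suppose that $a\varepsilon<\mu$. Take any solution of the SDP, with $\bx$, $\bZ$, and $r$ as in the proof of Lemma~\ref{lem:round}. Inequalities \eqref{eq:first} and \eqref{eq:second} did not use the hypothesis of that lemma. Put $d_m=1-|x_m|\in[0,1]$ and $d=\sum_md_m$. Then
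\[
\Tr(\bZ)=\sum_{m=1}^M(2d_m-d_m^2)\ge\max\{d,\ 2d-d^2\}.
\]
By \eqref{eq:first}, $ad\le a\varepsilon^2/\mu\le\varepsilon$. So \eqref{eq:second} gives $r\ge\varepsilon-ad\ge0$. Substituting this into \eqref{eq:first}, we obtain
\[
0\ge(\varepsilon-ad)^2+\mu(2d-d^2)-\varepsilon^2=2(\mu-a\varepsilon)\,d+(a^2-\mu)\,d^2 .
\]
Here $a^2\ge\mu$, because $a^2$ is a diagonal entry of $\bA^\dagger\bA$. Hence $d=0$ and $\bZ=\bzero$. Uniqueness follows from the midpoint argument as before.

For the second statement, take $\bA=\bI$ and $\bb=-[0,1,\ldots,1]^T$, so that $a=\mu=\varepsilon=1$. At every feasible matrix, \eqref{eq:obj} is at least $|x_1|^2+Z_{11}=1$. Equality holds for $\bx=[w,1,\ldots,1]^T$ and $\bZ=\Diag([1-|w|^2,0,\ldots,0]^T)$ with any $|w|\le1$. The SDP thus has infinitely many solutions, and those with $|w|<1$ have rank two. \qed

\begin{thebibliography}{99}

\bibitem{pu}
Pu, W., Liu, Y.-F., Yan, J., Liu, H., Luo, Z.-Q.: Optimal estimation of sensor biases for asynchronous multi-sensor data fusion. arXiv:1710.02808 (2017)

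\bibitem{aho}
Alizadeh, F., Haeberly, J.-P.A., Overton, M.L.: Complementarity and nondegeneracy in semidefinite programming. Math. Program. \textbf{77}, 111--128 (1997)

\bibitem{bbs}
Bandeira, A.S., Boumal, N., Singer, A.: Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. Math. Program. \textbf{163}, 145--167 (2017)

\bibitem{rosen}
Rosen, D.M., Carlone, L., Bandeira, A.S., Leonard, J.J.: SE-Sync: a certifiably correct algorithm for synchronization over the special Euclidean group. arXiv:1612.07386 (2016)

\bibitem{eriksson}
Eriksson, A., Olsson, C., Kahl, F., Chin, T.-J.: Rotation averaging and strong duality. arXiv:1705.01362 (2017)

\bibitem{capt}
Cifuentes, D., Agarwal, S., Parrilo, P.A., Thomas, R.R.: On the local stability of semidefinite relaxations. arXiv:1710.04287 (2017)

\bibitem{so}
So, A.M.-C.: Probabilistic analysis of the semidefinite relaxation detector in digital communications. In: Proc. ACM-SIAM Symposium on Discrete Algorithms (2010)

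\bibitem{lu}
Lu, C., Liu, Y.-F., Zhang, W.-Q., Zhang, S.: Tightness of a new and enhanced semidefinite relaxation for MIMO detection. arXiv:1710.02048 (2017)

\bibitem{shao}
Shao, M., Li, Q., Ma, W.-K., So, A.M.-C.: A framework for one-bit and constant-envelope precoding over multiuser massive MISO channels. arXiv:1810.03159 (2018)

\bibitem{expp}
Liu, J., Liu, Y., Ma, W.-K., Shao, M., So, A.M.-C.: Extreme point pursuit -- Part I: a framework for constant modulus optimization. arXiv:2403.06506 (2024)

\bibitem{rag}
Raghavachari, M.: On connections between zero-one integer programming and concave programming under linear constraints. Oper. Res. \textbf{17}, 680--684 (1969)

\end{thebibliography}
\end{document}
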